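\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\title[The Noether inequality via the sectional genus]{A short proof of the Noether inequality for Gorenstein minimal 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{op}[thm]{Open problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of J.~A.~Chen and M.~Chen that $K_X^3\geq \frac43p_g(X)-\frac{10}3$ for every projective Gorenstein minimal 3-fold $X$ of general type, by estimating the sectional genus of $K_X$.
\end{abstract}
\maketitle

\section{\bf Introduction}

A minimal surface of general type satisfies Noether's inequality $K^2\ge 2p_g-4$, and the proof takes about a page. The corresponding statement for 3-folds has so far required much more work.

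Already the slope is different. Kobayashi \cite{Kob} found canonically polarized 3-folds with $(p_g,K^3)=(3k+4,\,4k+2)$ for all $k\ge1$, so the following theorem of J.~A.~Chen and M.~Chen \cite{CC} is sharp. Our purpose is to prove it by a short and direct argument.

\begin{thm}\label{main}
Let $X$ be a normal projective 3-fold with canonical singularities such that $K_X$ is Cartier, nef and big. Then
$$K_X^3\geq \frac43p_g(X)-\frac{10}3.$$
In particular, this holds for every projective Gorenstein minimal 3-fold of general type.
\end{thm}

The smooth canonically polarized case is due to M.~Chen \cite{MRL}, and the smooth minimal case to Catanese--Chen--Zhang \cite{CCZ}. The Gorenstein hypothesis has since been removed by Chen--Chen--Jiang \cite{CCJ} and Chen--Hu--Jiang \cite{CHJ}. These proofs sort 3-folds by the invariants of the fibers of the canonical map (see also \cite{JMSJ}), and two cases are hard. For fibrations by curves of genus 2, \cite{CC} uses an explicit resolution of terminal singularities, while the simpler argument of \cite{CCJ} uses Kawamata's extension theorem and a volume estimate for surfaces fibred in genus 2. For pencils of surfaces with $(K^2,p_g)=(1,2)$, both \cite{CC} and \cite{CHJ} rely on the case-by-case analysis of singular canonical curves in \cite[\S3]{CCZ}, while \cite{CCJ} combines a detailed study of the pencil with weak positivity of direct images.

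We need none of these results, and neither case has to be singled out. Consider the sectional genus $g$ of $(X,K_X)$, given by $2g-2=3K_X^3$. Theorem \ref{main} says exactly that
\begin{equation}\label{goal}
g\ge 2\,(p_g(X)-2).
\end{equation}
Unless the canonical map is generically finite, a general linear section of its image of complementary dimension pulls back to at least $p_g(X)-2$ disjoint fibers. Each has (sectional) genus at least 2, and we show that $g$ is at least the sum of these genera. This is done on an ordinary log resolution, by adding the fixed components one at a time in such an order that the genus never drops. The generically finite case follows from Clifford's theorem.

The ingredients have a long history. On a surface, adding components one at a time is the classical use of numerical connectedness (cf.\ Ramanujam \cite{Ram}). The non-negativity of the sectional genus of a nef and big divisor on a surface, reproved in Lemma \ref{step}, is well known (cf.\ Fujita \cite{Fuj}). Lower bounds for the sectional genus of a 3-fold by means of a pencil, in the spirit of Corollary \ref{pencil}, go back to Fukuma's work \cite{Fuk} comparing it with the irregularity. Our contribution is to read the Noether inequality as \eqref{goal} and to derive both hard cases from one elementary estimate of this kind.

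All varieties are defined over $\mathbb C$, and all divisors have integer coefficients.

\section{\bf Sectional genera of divisors, decompositions $H\equiv B+R$ and pencils $|M|$}

Besides resolution of singularities, Bertini's theorem, adjunction and Riemann--Roch on surfaces, the paper uses only the following standard facts.
\begin{enumerate}
\item[(a)] (Hodge index theorem, \cite[V.1.9]{Har}) Let $L$, $R$ be divisors on a smooth projective surface with $L^2>0$. Then $L^2R^2\le (L\cdot R)^2$. If $(L\cdot R)=R^2=0$, then $R\equiv0$.
\item[(b)] (Vanishing, \cite{Ram}, \cite[2.64]{KM}) If $L$ is a nef and big divisor on a smooth projective surface $P$, then $H^i(P,K_P+L)=0$ for $i>0$.
\item[(c)] (Base point free theorem, \cite[3.3]{KM}) For $X$ as in Theorem \ref{main}, $K_X$ is semi-ample.
\item[(d)] (Clifford's theorem, \cite[IV.5.4]{Har}) An effective special divisor $D$ on a smooth projective curve satisfies $\deg D\ge 2h^0(D)-2$.
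\end{enumerate}

In this section $V$ is a smooth projective variety of dimension $n\in\{2,3\}$, and $H$ is a semi-ample and big divisor on $V$. A multiple of $H$ defines a generically finite morphism, so $H$ remains big on a general member of any family of prime divisors covering $V$.

\begin{defn}
For divisors $A$, $B$ on $V$, put
$$\ip AB:=(A\cdot B\cdot H^{n-2})\in\mathbb Z.$$
The {\it sectional genus} of $A$ with respect to $H$ is
$$g_H(A):=1+\tfrac12\ip{K_V+(n-2)H+A}{A}.$$
\end{defn}

This depends only on the numerical class of $A$, and
\begin{equation}\label{add}
g_H(A+B)=g_H(A)+g_H(B)+\ip AB-1.
\end{equation}
If $n=2$, then $g_H(A)$ is the arithmetic genus $p_a(A)$. If $n=3$ and $P$ is a smooth prime divisor, adjunction gives
\begin{equation}\label{adj}
g_H(P)=1+\tfrac12\big((K_P+H|_P)\cdot H|_P\big)=p_a(H|_P).
\end{equation}
In both dimensions, therefore, $g_H$ takes integer values on smooth prime divisors.

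For every divisor $R$ on $V$ we have
\begin{gather}
\ip HH\ip RR\le\ip HR^2,\label{h1}\\
\ip HR=\ip RR=0\ \Longrightarrow\ \ip AR=0\text{ for all }A.\label{h2}
\end{gather}
For $n=2$ this is (a). For $n=3$, choose $m>0$ with $|mH|$ free and apply (a) on a general $T\in|mH|$. This is a smooth irreducible surface on which $(A|_T\cdot B|_T)=m\ip AB$.

\begin{lem}\label{step}
Let $P$ be a smooth prime divisor and $B$ any divisor on $V$. If $\ip BP>0$, then $g_H(B+P)\ge g_H(B)$.
\end{lem}

\begin{proof}
By \eqref{add}, we must show that $g_H(P)\ge1-\ip BP$. This is clear when $g_H(P)\ge0$, and in particular when $n=2$. Let $n=3$ and $L:=H|_P$. The divisor $L$ is semi-ample, and $L\not\equiv0$ because $(L\cdot B|_P)>0$.

Suppose that $L^2>0$. If $p_g(P)>0$, then $(K_P\cdot L)\ge0$, so $g_H(P)\ge0$ by \eqref{adj}. If $p_g(P)=0$, then $\chi(\mathcal O_P)\le1$, so Riemann--Roch and (b) give
$$g_H(P)\ge\chi(\mathcal O_P)+\tfrac12\big((K_P+L)\cdot L\big)=h^0(P,K_P+L)\ge0.$$

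Suppose that $L^2=0$. A multiple of $L$ then maps $P$ onto a curve. Hence $L\equiv t\Gamma$, where $t>0$ is rational and $\Gamma$ is a general fiber of the Stein factorization. Since $\ip BP=t(B\cdot\Gamma)$, the integer $(B\cdot\Gamma)$ is positive, and so $t\le\ip BP$. As $(K_P\cdot\Gamma)\ge-2$, we get
$$g_H(P)=1+\tfrac t2(K_P\cdot\Gamma)\ge1-t\ge1-\ip BP,$$
as required.
\end{proof}

\begin{thm}\label{mono}
Suppose that $H\equiv B+R$, where $\ip HB>0$ and $R\ge0$ is a divisor whose irreducible components are smooth. Then $g_H(H)\ge g_H(B)$.
\end{thm}

\begin{proof}
If some component $P$ of $R$ has $\ip BP>0$, replace $(B,R)$ by $(B+P,R-P)$. The hypotheses persist because $H$ is nef, and $g_H(B)$ does not decrease by Lemma \ref{step}. The sum of the coefficients of $R$ drops at each step, so eventually there is no such component. We may thus assume that $\ip BR\le0$.

Put $h:=\ip HH$ and $r:=\ip HR=h-\ip HB$, so that $0\le r<h$. We have $\ip RR=r-\ip BR\ge r$, and \eqref{h1} gives
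$$hr\le h\ip RR\le r^2.$$
This forces $r=0$, and then $\ip RR=0$. By \eqref{h2}, $R$ pairs to zero with every divisor, whence $g_H(H)=g_H(B)$.
\end{proof}

We now apply this to pencils.

\begin{cor}\label{pencil}
Suppose that $H\sim M+Z$, where $|M|$ is base point free and maps $V$ onto a curve, and $Z\ge0$ is a divisor whose irreducible components are smooth. If $|K_V-H|\ne\emptyset$, then
$$g_H(H)\ge2\,(h^0(V,M)-1).$$
\end{cor}

\begin{proof}
Let $F$ be a general fiber of the Stein factorization of the morphism given by $|M|$. A non-degenerate curve in $\mathbb P^k$ has degree at least $k$, so $M\equiv aF$ for an integer $a\ge h^0(V,M)-1\ge1$. We have $\ip FF=0$, and $\ip HF>0$ since $H|_F$ is big. As $F$ and $H$ are nef and $|K_V-H|\neq\emptyset$,
$$2g_H(F)-2=\ip{K_V-H}{F}+(n-1)\ip HF>0.$$
Hence the integer $g_H(F)$ is at least 2.

Since $\ip ZF=\ip HF>0$, some component $P$ of $Z$ has $\ip PF\ge1$. Lemma \ref{step} gives $g_H(F+P)\ge g_H(F)$. By \eqref{add}, each further copy of $F$ added to $F+P$ raises the genus by $g_H(F)+\ip PF-1\ge g_H(F)$. Theorem \ref{mono}, with $B=aF+P$ and $R=Z-P$, now yields
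$$g_H(H)\ge g_H(aF+P)\ge a\,g_H(F)\ge2a,$$
and the corollary follows.
\end{proof}

\section{\bf The sectional genus of the canonical divisor}

Let $X$ be as in Theorem \ref{main} and write $p_g:=p_g(X)=h^0(X,K_X)$. Since $K_X^3>0$, there is nothing to prove when $p_g\le2$. Assume that $p_g\ge3$, and let $d\in\{1,2,3\}$ be the dimension of the canonical image of $X$.

\begin{thm}\label{cases}
The following inequalities hold.
\begin{itemize}
\item[I.] If $d=1$, then $3K_X^3\ge4p_g-6$.
\item[II.] If $d=2$, then $3K_X^3\ge4p_g-10$.
\item[III.] If $d=3$, then $K_X^3\ge2p_g-6$.
\end{itemize}
\end{thm}

Part III is due to Kobayashi \cite{Kob}; we include the standard argument for completeness.

\begin{proof}
Let $\mu\colon X'\to X$ be any projective log resolution of $X$ and the base ideal of $|K_X|$. The divisor $H:=\mu^*K_X$ is big, and it is semi-ample by (c). We can write
$$|H|=|M|+Z,\qquad K_{X'}=H+E.$$
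Here $|M|$ is base point free with $h^0(X',M)=p_g$, and $Z\ge0$ has smooth components. The divisor $E$ is $\mu$-exceptional, and $E\ge0$ because $X$ is canonical. The projection formula gives $(E\cdot H^2)=0$, so
\begin{equation}\label{vol}
2g_H(H)-2=\big((K_{X'}+2H)\cdot H^2\big)=3K_X^3.
\end{equation}

If $d=1$, Corollary \ref{pencil} on $X'$ gives $g_H(H)\ge2(p_g-1)$. By \eqref{vol}, this is I.

Now let $d\ge2$. By Bertini's theorem, a general $S\in|M|$ is a smooth irreducible surface, is not a component of $Z+E$, and meets each component of $Z$ in a smooth (possibly empty) curve. Put $L:=H|_S$ and $N:=M|_S$. Then $L$ is semi-ample and big, $|N|$ is base point free, and
$$L\sim N+Z|_S,\qquad K_S-L\sim N+E|_S.$$
Thus $Z|_S$ has smooth components and $|K_S-L|\ne\emptyset$. The exact sequence $0\to\mathcal O_{X'}\to\mathcal O_{X'}(M)\to\mathcal O_S(N)\to0$ shows that $h^0(S,N)\ge p_g-1\ge2$.

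If $d=2$, then $N^2=M^3=0$, so $|N|$ maps $S$ onto a curve. Since $\ip HS=L^2>0$, Theorem \ref{mono} applies to $H\sim S+Z$. Combining it with \eqref{adj} and with Corollary \ref{pencil} for the pair $(S,L)$, we obtain
$$g_H(H)\ge g_H(S)=p_a(L)\ge2\,(h^0(S,N)-1)\ge2\,(p_g-2).$$
By \eqref{vol}, this is II.

If $d=3$, then $N^2>0$, so a general $C\in|N|$ is a smooth irreducible curve. Restricting as before gives $h^0(C,N|_C)\ge p_g-2$. The divisor $N|_C$ is special, because $K_C-N|_C\sim K_S|_C$ and $|K_S|\ne\emptyset$. As $H$ and $M$ are nef and $H-M\sim Z\ge0$, we have $H^3\ge M^3$. Hence (d) gives
$$K_X^3\ge M^3=\deg N|_C\ge2(p_g-2)-2,$$
which is III.
\end{proof}

Parts I and II prove Theorem \ref{main} when $d\le2$. When $d=3$ we have $p_g\ge4$, and then $2p_g-6\ge\frac43p_g-\frac{10}3$. This completes the proof of Theorem \ref{main}.

The Gorenstein hypothesis served to make $H$ an integral divisor, so that the intersection numbers and genera above are integers. By \cite{CCJ,CHJ} the inequality itself is true without it, which suggests a question.

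\begin{op}
Is there a version of Corollary \ref{pencil} for $\mathbb Q$-divisors $H$ that gives a comparably short proof of the Noether inequality for non-Gorenstein minimal 3-folds?
\end{op}

\end{document}
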